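\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\newtheoremstyle{custom}{3pt}{3pt}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{custom}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\prob}{\mathsf{P}}
\newcommand{\expect}{\mathsf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hpi}{{\hat\pi}}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

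\title{Coherent sets from trajectory data:\\ optimal spectral error bounds for arbitrary dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Space-time diffusion maps detect coherent sets from $m$ trajectories observed at $T$ times. Banisch and Koltai showed that their transition matrix, applied to a fixed function, approximates an averaged forward-backward transfer operator. We prove convergence of the entire spectrum, with bounds that depend on the dynamics only through the one-time distributions, and not at all on $T$. The dynamics may be discontinuous, non-invertible or random. If the rows are normalized after the time average, every eigenvalue of the associated Laplacian is recovered with relative error of order $(\log m/(m\eps^{d/2}))^{1/2}$, where $\eps$ is the noise level and $d\ge2$ the dimension. No estimator does better at the same confidence level. For the original, non-reversible matrix we prove a similar bound, with an additional second-order term and, for $d=2$, an additional logarithm.
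\end{abstract}

\section{Introduction}

A \emph{coherent set} is a region that travels with a flow and exchanges little mass with its surroundings, even when a small noise is added. Froyland~\cite{F13} characterized such sets by the dominant eigenfunctions of a forward-backward transfer operator, whose small-noise limit is the dynamic Laplacian~\cite{F15,FK}. Banisch and Koltai~\cite{BK} turned this into an algorithm for trajectory data: build a diffusion maps matrix~\cite{CL} on each time slice, and average over time. Their main theorem says that the resulting matrix, applied to a fixed function and evaluated at a data point, approximates the time-averaged transfer operator with error $O(\eps^2)+O(\eps^{-d/4}m^{-1/2})$. Here $m$ is the number of trajectories, $d$ the dimension, and $\eps$ the noise level.

The algorithm uses eigenvalues and eigenvectors, which a pointwise estimate does not control. The relevant eigenvalues can lie within $O(\eps)$ of one, so their distance from one must be estimated with small \emph{relative} error. A useful bound should also avoid derivatives of the flow map, which grow exponentially in time when the flow is chaotic.

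For a single point cloud, spectral convergence is well understood, both for fixed bandwidth~\cite{vLBB} and for vanishing bandwidth~\cite{CGT,WR,AV,GLV,BP}. The closest result to ours is due to Divol~\cite{Div}. On a doubling space with a coarse Poincar\'e inequality, he bounds the relative error of an eigenvalue that satisfies a relative gap condition by the inverse square root of the least expected number of neighbors. This does not cover a time average, because stretching and folding destroy any uniform doubling property of the averaged graph. Tan et al.~\cite{TJZL} treat a penalized time integral of graph Laplacians, for points moved by $C^2$ diffeomorphisms. Convergence is also known for other estimators of transfer operators, based on reproducing kernels~\cite{KHMN} or on entropic transport~\cite{JMS,BSSS}. We know of no spectral error bound for space-time diffusion maps that is uniform in the dynamics.

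We prove such a bound in Theorem~\ref{thm:main}. It holds for all eigenvalues at once, needs no spectral gap, and is uniform in the number of time slices. It includes random dynamics, which was left open in~\cite{BK}. We treat the matrix of~\cite{BK} and a reversible variant of it, and Theorem~\ref{thm:lower} shows that the rate of the variant is minimax optimal in every dimension.

Several tools are borrowed. Relative spectral approximation by sampling, governed by effective resistances, is the idea of Spielman and Srivastava~\cite{SS}. We bound the resistances by Nash's method in discrete time~\cite{DSC}. In the plane this route loses a logarithm. We remove it by a leave-one-out argument of the kind used in random matrix theory, together with a trace inequality of the type proved by Brailovskaya and van Handel~\cite{BvH}.

Section~\ref{sec:frame} sets up the limit operators, and section~\ref{sec:main} states the main result. Section~\ref{sec:lower} gives the lower bound, and section~\ref{sec:ex} discusses smooth flows and random dynamics. The proofs are in the appendix. As in~\cite{BK}, data matrices are bold. We write $\avg_t$ for the average over the $T$ observation times.

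\section{The analytic framework on trajectory space}\label{sec:frame}

A trajectory is a tuple $\omega=(\omega_t)_{t}$ with $\omega_t\in\X_t\subset\R^n$. The dynamics is an arbitrary probability law $\pi$ on the space $\Omega$ of trajectories, and $\mu_t$ is the law of $\omega_t$. Deterministic dynamics is the case $\omega_t=\Phi_t\omega_{t_0}$ with measurable maps $\Phi_t$. Our assumptions concern only the marginals.
\begin{itemize}
\item[(A)] Each $\X_t$ is connected and is the union of at most $\Lambda$ \emph{charts} $\psi([0,1]^d)$, with $\psi$ being $\Lambda$-bi-Lipschitz. Every subset of diameter at most $1/\Lambda$ lies in one chart, and $\Lambda^{-1}|\mathbb B|\le\mu_t(\psi(\mathbb B))\le\Lambda|\mathbb B|$ for Borel sets $\mathbb B\subset[0,1]^d$.
\item[(S)] Each $\X_t$ is the same connected, compact, smooth $d$-manifold $\M$ without boundary, and $\mu_t$ has a density $q_t\ge1/\Lambda$ with $\|q_t\|_{C^3}\le\Lambda$.
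\end{itemize}
Condition (A) allows Lipschitz boundaries and any density bounded above and below. Condition (S) is the smooth setting of~\cite{BK}, and implies (A) with another $\Lambda$. For a measure-preserving flow, neither condition deteriorates with time.

Fix a cutoff $r>0$ and put
\[
\rho=\sqrt{r\eps},\qquad k_\eps(x,y)=\exp(-\|x-y\|^2/\eps)\,\one_{\|x-y\|\le\rho}.
\]
Under (S), let the noise move $x$ to $y\in\M$ with density $k_\eps(x,y)/Z(x)$, where $Z(x)=\int_\M k_\eps(x,y)\,dy$. It maps $\mu_t$ to a density $q_{t,\eps}$. The noise followed by its time reversal has the kernel
\[
\kappa_t(x,x')=\int_\M\frac{k_\eps(x,y)k_\eps(x',y)}{Z(x)Z(x')\,q_{t,\eps}(y)}\,dy
\]
with respect to $\mu_t$. We define
\[
\cQ f(\omega)=\avg_t\int\kappa_t(\omega_t,\omega'_t)f(\omega')\,\pi(d\omega').
\]
For deterministic dynamics, identify $\omega$ with its initial point. Then $\cQ$ is the averaged forward-backward operator $\avg_t\mathcal P_t^*\mathcal D_{\eps,t}^*\mathcal D_{\eps,t}\mathcal P_t$ of~\cite{BK}, with the noise normalized so that it conserves mass also on a curved manifold.

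A closely related operator makes sense under (A) alone. Put
\begin{gather*}
z_t(y)=\int k_\eps(y,x)\,\mu_t(dx),\qquad p_t(y,x)=\frac{k_\eps(y,x)}{z_t(y)},\\
s_t(x,x')=\int p_t(y,x)p_t(y,x')\,\mu_t(dy),\qquad e_t(x)=\int p_t(y,x)\,\mu_t(dy).
\end{gather*}
With $s(\omega,\omega')=\avg_ts_t(\omega_t,\omega'_t)$ and $e(\omega)=\avg_te_t(\omega_t)=\int s(\omega,\omega')\,\pi(d\omega')$, let
\[
\cR f(\omega)=\frac1{e(\omega)}\int s(\omega,\omega')f(\omega')\,\pi(d\omega').
\]
Both $\cQ$ and $\cR$ are compact, reversible, positive semidefinite Markov operators. For such an operator or matrix $P$, let $\lambda_k(P)$ be \emph{one minus} its $k$-th largest eigenvalue. We set $\lambda_k(P)=1$ once the positive eigenvalues are exhausted. Thus $0=\lambda_1\le\lambda_2\le\dots\le1$, and small $\lambda_k$ indicate coherence. The $\lambda_k(\cR)$ are the min-max values of $\cE(f)/\int ef^2\,d\pi$, where
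\begin{equation}\label{eq:form}
\cE(f)=\tfrac12\iint s(\omega,\omega')\,|f(\omega)-f(\omega')|^2\,\pi(d\omega)\pi(d\omega').
\end{equation}

Throughout, $c$ and $C$ are positive constants that depend only on $d,n,r,\Lambda$, on $\M$ under~(S), and on the exponent $b$ in Theorem~\ref{thm:main}. The same holds for the constants in $O(\cdot)$ and $\asymp$. We always assume $\eps\le c$.

\begin{lemma}\label{lem:bias}
Under (S), $\lambda_k(\cQ)=(1+O(\eps))\lambda_k(\cR)$ uniformly in $k$. Moreover $|e_t-1|\le C\eps$, and $|e_t(x)-e_t(x')|\le C\eps^{3/2}$ whenever $\|x-x'\|\le2\rho$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:bias}.
\end{proof}

\section{Diffusion in trajectory space}\label{sec:main}

\subsection{Two normalizations}

The data are $m\ge2$ independent trajectories $\omega^1,\dots,\omega^m$ with law $\pi$. Their empirical law is $\hpi$, with marginals $\hat\mu_t$, and we identify $\R^m$ with $L^2(\hpi)$. On each time slice put
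\[
\mat P_t(i,j)=\frac{k_\eps(\omega^i_t,\omega^j_t)}{\sum_lk_\eps(\omega^i_t,\omega^l_t)},\qquad
\mat S_t=\mat P_t^\top\mat P_t,\qquad \mat D_t=\operatorname{diag}(\mat S_t\one).
\]
We study the two stochastic matrices
\[
\mat Q=\avg_t\big(\mat D_t^{-1}\mat S_t\big),\qquad
\mat R=\big(\avg_t\mat D_t\big)^{-1}\avg_t\mat S_t .
\]
The first is the space-time diffusion matrix of~\cite{BK}. In general it is not reversible, and its spectrum need not be real. The second normalizes after averaging. It costs no more to compute, and it is reversible and positive semidefinite. To compare functions with vectors, let $\cJ:L^2(\pi)\to L^2(\hpi)$ be given by $\cJ f=(\cR f(\omega^i))_{i\le m}$.

\subsection{Spectral convergence}

The error is measured by
\[
N=\eps^{-\max(d,2)/2},\qquad \delta=\sqrt{\frac{N\log m}{m}},\qquad
\delta_*=\begin{cases}\delta,&d\ne2,\\ \delta\sqrt{\log(1/\eps)},&d=2.\end{cases}
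\]

\begin{theorem}\label{thm:main}
Fix $b\ge1$. Assume (A) and $\delta\le c$. For every $T$ and every dynamics $\pi$, the following hold with probability at least $1-m^{-b}$.
\begin{enumerate}[(i)]
\item For all $k\ge1$,
\[
|\lambda_k(\mat R)-\lambda_k(\cR)|\le C\delta\,\lambda_k(\cR).
\]
\item For all $\lambda\in[\eps,1]$, in operator norm,
\[
\big\|(1+\lambda-\mat R)^{-1}\cJ-\cJ(1+\lambda-\cR)^{-1}\big\|\le C\delta/\lambda .
\]
\item Assume also (S) and $\delta_*\le c$, and put $\lambda_k^+=\lambda_k(\cQ)+\eps+\delta_*^4$. The eigenvalues of $\mat I-\mat Q$ lie in the union of the discs
\[
\Big\{z\in\mathbb C:\ |z-\lambda_k(\cQ)|\le C\Big((\eps+\delta_*)\lambda_k^++\delta_*^2\sqrt{\lambda_k^+}\Big)\Big\},\qquad k=1,\dots,m.
\]
A connected component formed by $j$ discs contains exactly $j$ eigenvalues, counted with algebraic multiplicity.
\end{enumerate}
\end{theorem}
\begin{proof}
The proof occupies Appendices~\ref{app:prelim}--\ref{app:Q}. Its idea is the following. One step of the chain goes from a trajectory to a space-time point and then to another trajectory. Exchanging the two half-steps preserves the nonzero spectrum and gives a chain on space-time points. The Laplacian of that chain is a sum of independent positive operators, one for each trajectory. The influence of one summand is bounded through a Nash inequality. This inequality holds on each time slice, hence for the average, however the dynamics glues the slices together.
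\end{proof}

We add three comments.

(a) \emph{Comparison with~\cite{BK}.} Under (S), part (i) and Lemma~\ref{lem:bias} give $|\lambda_k(\mat R)-\lambda_k(\cQ)|\le C(\eps+\delta)\lambda_k(\cQ)$. For an eigenvalue of order $\eps$ and $d\ge2$, this error is
\[
O(\eps^2)+O\big(\eps\cdot\eps^{-d/4}m^{-1/2}\sqrt{\log m}\big).
\]
Up to the logarithm, the sampling term is smaller by a factor $\eps$ than the pointwise one in~\cite{BK}. By (iii), the original matrix has relative error $O(\eps+\delta_*)$ as soon as $\delta_*^2\le\eps$.

(b) \emph{Eigenvectors.} Let $\phi$ be a unit eigenfunction of $\cR$ with $0<\lambda_k(\cR)\le1/2$, and let $\theta\in(0,1]$. Apply (ii) to $\phi$ with $\lambda=\max(\lambda_k(\cR),\eps)$, which is of order $\lambda_k(\cR)$ by Lemma~\ref{lem:cells}(c). It follows that $(\phi(\omega^i))_i$ lies within $C\delta/\theta$ of the span of the eigenvectors of $\mat R$ with $|\lambda_j(\mat R)-\lambda_k(\cR)|<\theta\lambda_k(\cR)$. The eigenvectors of $\mat Q$ are controlled by~\eqref{eq:quasi} below.

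(c) \emph{The range of $\eps$.} For $d\ge2$, the condition $\delta\le c$ asks that a ball of radius $\rho$ contain $C\log m$ data points on average. Up to the constant, this is the connectivity threshold of a single time slice.

\section{Can the rate be improved?}\label{sec:lower}

For one smooth point cloud, individual low eigenvalues can converge faster than Theorem~\ref{thm:main} guarantees; see e.g.~\cite{WR,BP}. Uniformly over the dynamics, this is impossible.

\begin{theorem}\label{thm:lower}
Let $T=2$, and let both marginals be a given measure $\mu$ that satisfies~(A). Let $1\le u\le cm/N$. For every estimator $\check\lambda$ based on $m$ trajectories, which may use $\mu$ and $\eps$, there is a $\mu$-preserving measurable involution $\Phi$ such that, for the dynamics $\omega=(x,\Phi x)$,
\[
\prob\Big[\,|\check\lambda-\lambda_2(\cR)|\ge c\sqrt{uN/m}\;\lambda_2(\cR)\Big]\ge\tfrac15\exp(-u).
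\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

Take $u=\log m$. Then no method attains relative error $c\delta$ with probability $1-m^{-2}$, even for one eigenvalue of a deterministic system. So Theorem~\ref{thm:main}(i) is optimal up to a constant, for every $d$ and throughout its range of $m$ and $\eps$. At a fixed confidence level it is optimal up to the factor $\sqrt{\log m}$. For the uniform measure on a round sphere we have $\cQ=\cR$, so the lower bound also applies to the analytic operator.

\section{Examples}\label{sec:ex}

\subsection{Smooth flows}

Assume (S), fix $T$, and let the $\Phi_t$ be smooth diffeomorphisms of $\M$. With $\Delta_qf=q^{-1}\nabla\cdot(q\nabla f)$, the weighted dynamic Laplacian~\cite{BK,FK} is
\[
\Delta^{\rm dyn}f=\avg_t\big(\Delta_{q_t}(f\circ\Phi_t^{-1})\big)\circ\Phi_t .
\]
Let $\lambda_k^{\rm dyn}$ be the eigenvalues of $-\Delta^{\rm dyn}$ in $L^2(\mu_{t_0})$. Let $m_2$ be the second moment of one coordinate under the density proportional to $\exp(-\|y\|^2)\one_{\|y\|^2\le r}$ on $\R^d$.

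\begin{corollary}\label{cor:dyn}
If $m\to\infty$, $\eps\to0$ and $\delta\to0$, then $\eps^{-1}\lambda_k(\mat R)\to m_2\lambda_k^{\rm dyn}$ almost surely for every $k$. If also $\delta_*^2/\sqrt\eps\to0$, then the eigenvalues of $\eps^{-1}(\mat I-\mat Q)$, ordered by modulus, have the same limits.
\end{corollary}
\begin{proof}
See Appendix~\ref{app:bias}.
\end{proof}

For $d\ge3$, the sample size must thus dominate $\eps^{-d/2}\log m$ for $\mat R$, and $\eps^{-(d+1)/2}\log m$ for $\mat Q$. The pointwise bound of~\cite{BK}, divided by $\eps$, tends to zero only if $m\gg\eps^{-d/2-2}$.

\subsection{Random dynamics}

For random dynamics, the algorithm does not in general recover the spectrum of the averaged forward-backward operator on initial states. That operator is only the compression of $\cQ$ to functions of $\omega_{t_0}$. For instance, take three times with a common marginal, and let $\omega_1=\omega_2$ be independent of $\omega_0$. If $\beta$ is the second largest eigenvalue of the kernel $\kappa_t$, then the second largest eigenvalue is $\beta/3$ for the compression, but $2\beta/3$ for $\cQ$. By Theorem~\ref{thm:main}, it is the spectrum of $\cQ$ that the data approximate.

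\section{Conclusion}

Space-time diffusion maps recover the coherence spectrum with an accuracy that is determined by the spatial resolution of the data, however complicated the dynamics and however long the observation. With the reversible normalization, the accuracy is the best possible.

For the original matrix our result is less complete. It needs (S), and we have not shown that the term $\delta_*^2(\lambda_k^+)^{1/2}$, or the extra logarithm for $d=2$, is necessary. Trajectories with missing observations are not covered.

\appendix
\section{Proofs}

\subsection{Preliminaries}\label{app:prelim}

Put $v=\eps^{d/2}$. Let $N_*=N$ for $d\ne2$ and $N_*=N\log(1/\eps)$ for $d=2$, so that $\delta_*^2=N_*\log m/m$. Note that $\max(1/\eps,1/v)\le N\le m$. ``With high probability'' (w.h.p.) means with probability at least $1-m^{-b'}$, where $b'$ can be made as large as we wish by adjusting the constants. We use three standard results.

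\begin{itemize}
\item[(VC)] \cite[Theorem 5.1]{BBL}. Let $\hat\mu$ be the empirical measure of $m$ independent samples from $\mu$. If a family of sets cuts out at most $S$ subsets of any $2m$ points, then, except with probability $8S\exp(-mu^2/4)$, all its members satisfy $|\hat\mu(\mathbb A)-\mu(\mathbb A)|\le u\max(\hat\mu(\mathbb A),\mu(\mathbb A))^{1/2}$.
\item[(MB)] Matrix Bernstein inequality \cite[Corollary 6.2.1]{Tr}. Let $W$ be a random bilinear form on two Euclidean spaces of dimension at most $J$, with $\|W\|\le\beta$. Suppose that $\sum_g\expect W(g,h)^2\le\tau^2\|h\|^2$ and $\sum_h\expect W(g,h)^2\le\tau^2\|g\|^2$, the sums running over orthonormal bases. Then the mean of $m$ independent copies is within $u$ of $\expect W$ in norm, except with probability $2J\exp(-mu^2/(2\tau^2+4\beta u/3))$.
\item[(D)] Decoupling \cite[Theorem 1]{dPM}. Let $F$ take values in a Banach space, and let $(X'_i)$, $(X''_i)$ be independent copies of an i.i.d.\ sequence $(X_i)$. With sums over distinct $i,j,l$ and an absolute constant $C$,
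\[
\prob\Big[\big\|\textstyle\sum F(X_i,X_j,X_l)\big\|\ge u\Big]\le C\,\prob\Big[C\big\|\sum F(X_i,X'_j,X''_l)\big\|\ge u\Big].
\]
\end{itemize}
We also use that, for positive definite operators,
\begin{equation}\label{eq:inv}
-\eta A\le A'-A\le\eta A,\quad\eta\le\tfrac12\quad\Longrightarrow\quad\|A^{1/2}(A'^{-1}-A^{-1})A^{1/2}\|\le2\eta .
\end{equation}

\paragraph{Reduction to $T\le m^C$.}
Draw $T'=m^{C}$ times uniformly with replacement, independently of the data, and average over this list instead. Each of $s(\omega,\omega')$, $e(\omega)$, and the entries of $\avg_t\mat S_t$ and $\mat Q$ is a time average of numbers in $[0,Cm]$. It therefore changes by at most $Cm^2/T'$ in mean square. By Markov's inequality, w.h.p.\ all changes are at most $m^{-20}$: entrywise for the matrices, and in $L^2(\pi\otimes\pi)$ and $L^2(\hpi\otimes\pi)$ for the kernels.

We have $e_t\asymp1$ and $\mat D_t\ge1/m$. Hence $\mat R$, $\cR$, their symmetrized versions, $\cJ$ and $\mat Q$ change by at most $m^{-10}$ in norm. This is negligible in (i) and (ii), because $\lambda_2(\cR)\ge c\eps$ for every $T$ by Lemma~\ref{lem:cells}(c). Repeated times do not affect the arguments below. So we assume from now on that $T\le m^C$, and in (iii) we allow $\mat Q$ to be perturbed by a matrix $\mat E_0$ of norm at most $m^{-10}$.

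\subsection{One time slice}\label{app:slice}

By (A), balls of radius $u\le1$ centered in $\X_t$ have mass $\asymp u^d$. Hence $z_t\asymp v$, and
\begin{equation}\label{eq:skernel}
cv^{-1}\one_{\|x-x'\|\le\rho/2}\le s_t(x,x')\le Cv^{-1}\one_{\|x-x'\|\le2\rho}.
\end{equation}
Partition $[0,1]^d$ into $M^d$ equal cubes, and call their images under the charts \emph{cells}. Here $M\asymp1/\rho$ is a power of two, chosen so that the union of two adjacent cells of a chart has diameter at most $\rho/2$.

Call a measure $\nu$ on $\X_t$ \emph{$\eta$-accurate} if $|\nu(\mathbb A)-\mu_t(\mathbb A)|\le\eta v$ for all cells $\mathbb A$, and for all sets $\mathbb A=\mathbb B\cap\mathbb B'\cap\{z_t\le u\}$ with $u>0$ and closed balls $\mathbb B,\mathbb B'$ of radius at most $\rho$. These sets have mass at most $Cv$ and cut out at most $m^C$ subsets of $2m$ points. By (VC), for $\eta\le1$,
\begin{equation}\label{eq:acc}
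\prob[\text{some $\hat\mu_t$ is not $\eta$-accurate}]\le m^C\exp(-c\eta^2mv).
\end{equation}
So w.h.p.\ all $\hat\mu_t$ are $C\delta$-accurate. In particular, we can fix \emph{deterministic} $C\delta$-accurate probability measures $\gamma_t$, each supported on at most $m$ points. We also fix a constant $\eta_0$ so small that $\eta_0$-accurate measures give each cell mass $\asymp v$. We may decrease $\eta_0$ below, and we take $C\delta\le\eta_0$.

\begin{lemma}\label{lem:cells}
Let $\sigma$ be a probability measure on $\Omega$ with $\eta_0$-accurate marginals, and put
\[
\cV_t^\theta(f)=v^{-1}\iint\one_{\|\omega_t-\omega'_t\|\le\theta}\,|f(\omega)-f(\omega')|^2\,\sigma(d\omega)\sigma(d\omega').
\]
\begin{enumerate}[(a)]
\item $\cV_t^{2\rho}\le C\cV_t^{\rho/2}$.
\item $\|f\|_{L^2(\sigma)}^2\le C\ell^2\cV_t^{\rho/2}(f)+C\ell^{-d}v^{-1}\|f\|_{L^1(\sigma)}^2$ for $1\le\ell\le M$.
\item If $\sigma=\pi$, then $\Var f\le C\eps^{-1}\cV_t^{\rho/2}(f)$. Consequently $\lambda_2(\cR)\ge c\eps$.
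\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathbb U$ be a cubic block of $\ell^d$ cells in one chart, identified with the event $\{\omega_t\in\mathbb U\}$. Let $f_{\mathbb U}$ be the mean of $f$ on it. Then
\begin{equation}\label{eq:block}
\int_{\mathbb U}|f-f_{\mathbb U}|^2\,d\sigma\le C\ell^2\,\cV^{\rho/2}_{t,\mathbb U}(f),
\end{equation}
where the subscript restricts the double integral to $\mathbb U\times\mathbb U$. Indeed, pairs within one cell control the deviation of $f$ from its cell means. By Jensen's inequality, pairs in adjacent cells control the differences of these means. The Poincar\'e inequality on the grid $\{1,\dots,\ell\}^d$ then gives~\eqref{eq:block}.

Two points at distance at most $2\rho$ lie in a common block of bounded size, and such blocks have bounded overlap. This gives (a). For (b), round $\ell$ to a power of two, tile each chart by blocks, and use $\sigma(\mathbb U)f_{\mathbb U}^2\le C(\ell^dv)^{-1}(\int_{\mathbb U}|f|\,d\sigma)^2$.

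For (c), take $\ell=M$ and assign to each $x$ a chart containing its $1/(2\Lambda)$-ball. The charts of two points at distance at most $1/(4\Lambda)$ overlap in mass at least $c$. So their means differ by at most $C(\eps^{-1}\cV_t^{\rho/2}(f))^{1/2}$. Since $\X_t$ is connected and there are at most $\Lambda$ charts, the variance bound follows. Averaging over $t$ and using~\eqref{eq:skernel} gives the bound on $\lambda_2$.
\end{proof}

For a measure $\nu$ on $\X_t$, put $s_t^\nu(x,x')=\int p_t(y,x)p_t(y,x')\,\nu(dy)$. The function $k_\eps(\cdot,x)$ is a mixture of indicators of balls. The functions $z_t^{-1}$ and $z_t^{-2}$ are mixtures of indicators of sets $\{z_t\le u\}$, with total weights $O(v^{-1})$ and $O(v^{-2})$. Hence, for $\eta$-accurate $\nu$,
\begin{equation}\label{eq:close}
|s_t^\nu-s_t|\le C\eta v^{-1}\one_{\|x-x'\|\le2\rho},\qquad \int p_t(y,x)\,\nu(dy)=e_t(x)+O(\eta).
\end{equation}
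This remains true if $\nu$ is multiplied by a function $1+O(\eta)$. If $\hat\mu_t$ is $\eta$-accurate, then also
\[
w_t(y):=\int p_t(y,x)\,\hat\mu_t(dx)=1+O(\eta).
\]
From the definitions, $m\,\mat S_t(i,j)=s_t^\nu(\omega^i_t,\omega^j_t)$ with $\nu=w_t^{-2}\hat\mu_t$.

\subsection{Exchanging the half-steps}\label{app:dual}

Let $\gamma=\avg_t(\text{point mass at }t)\otimes\gamma_t$ and $\cH=L^2(\gamma)$. This is a space of functions of space-time points $(t,y)$, of dimension at most $m^C$. For $\omega\in\Omega$ and $g\in\cH$, define
\[
p_\omega(t,y)=p_t(y,\omega_t),\qquad \tilde e(\omega)=\int p_\omega\,d\gamma\asymp1,\qquad Kg(\omega)=\frac1{\tilde e(\omega)}\int p_\omega g\,d\gamma,
\]
and $A_\omega g=p_\omega\,(g-Kg(\omega))$. Let $\Pi_\omega$ be multiplication by $p_\omega$. Then
\begin{equation}\label{eq:Pi}
0\le A_\omega\le\Pi_\omega\le Cv^{-1},\qquad |Kg(\omega)|^2\le C\langle g,\Pi_\omega g\rangle .
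\end{equation}
For $\sigma\in\{\pi,\hpi\}$ with $\eta_0$-accurate marginals, put $w_\sigma=\int p_\omega\,\sigma(d\omega)$. Thus $w_\pi=1$, and $w:=w_\hpi$ is given by $w(t,y)=w_t(y)$. The map $K:L^2(w_\sigma\gamma)\to L^2(\tilde e\sigma)$ is a contraction, with adjoint $K_\sigma^*f=w_\sigma^{-1}\int p_\omega f(\omega)\,\sigma(d\omega)$. Put
\begin{equation}\label{eq:dual}
R_\sigma=KK_\sigma^*,\qquad A_\sigma=\int A_\omega\,\sigma(d\omega)=w_\sigma(I-K_\sigma^*K).
\end{equation}
We abbreviate $\bar A=A_\pi$ and $\hat A=A_\hpi$. The point of the construction is that $\hat A$ is a mean of $m$ independent operators with expectation $\bar A$.

The chain $R_\sigma$ is built on $(\Omega,\sigma)$ from the kernels $s_t^\nu$ with $\nu=\gamma_t/w_\sigma(t,\cdot)$, just as $\cR$ is built from $s_t$. Its degree function is $\tilde e$. Denote its Dirichlet form by $\cE_\sigma$. Since $x(1-x)\le1-x$ on $[0,1]$,
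\begin{equation}\label{eq:energy}
\cE_\sigma(Kg)\le\langle g,A_\sigma g\rangle,\qquad \langle K_\sigma^*f,A_\sigma K_\sigma^*f\rangle\le\cE_\sigma(f).
\end{equation}

\begin{lemma}\label{lem:nash}
For $\sigma$ as above, $\lambda\in[\eps,1]$, $G=(\lambda+A_\sigma)^{-1}$ and every $\omega\in\Omega$,
\[
\|\Pi_\omega^{1/2}G\,\Pi_\omega^{1/2}\|\le CN_*,\qquad \lambda\|\Pi_\omega^{1/2}G\|^2\le CN .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:skernel} and \eqref{eq:close}, $\cE_\sigma\ge c\avg_t\cV_t^{\rho/2}$. So Lemma~\ref{lem:cells}(b) holds with $\cE_\sigma$ on the right. Let $f$ have norm one in $L^1(\tilde e\sigma)$, and put $u_j=\|R_\sigma^jf\|^2_{L^2(\tilde e\sigma)}$. Then $u_1\le C/v$. Also $u_j-u_{j+1}\ge\cE_\sigma(R_\sigma^jf)$, since $0\le R_\sigma\le I$.

While $u_j$ exceeds a large constant, choose $\ell\asymp(vu_j)^{-1/d}$ in $[1,M]$ so that the $L^1$ term in the Nash inequality is at most $u_j/2$. This gives $u_j-u_{j+1}\ge c\eps u_j^{1+2/d}$, and so $u_{j+1}^{-2/d}\ge u_j^{-2/d}+c\eps$. By duality,
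\[
\|R_\sigma^j\|_{L^2\to L^\infty}^2\le C\theta_j\quad(j\ge1),\qquad\text{where }\theta_j=1+((j+1)\eps)^{-d/2}.
\]
Let $\mathcal C=K_\sigma^*K$, and regard $X=\Pi_\omega^{1/2}$ as a map from $L^2(w_\sigma\gamma)$ to $\cH$. We have $\mathcal C^j=K_\sigma^*R_\sigma^{j-1}K$, the map $K_\sigma^*$ does not increase sup norms, and $\|Xg\|\le C\|g\|_\infty$. Using \eqref{eq:Pi} for $j\le1$, we get $\|X\mathcal C^j\|^2\le C\theta_j$ for all $j\ge0$. Splitting the power in half gives $\|X\mathcal C^jX^*\|\le C\theta_j$.

Now expand $G':=(\lambda w_\sigma+A_\sigma)^{-1}=(1+\lambda-\mathcal C)^{-1}w_\sigma^{-1}$, and $(1+\lambda-\mathcal C)^{-2}$, in powers of $\mathcal C$:
\[
\|\Pi_\omega^{1/2}G'\Pi_\omega^{1/2}\|\le C\sum_{j\ge0}\frac{\theta_j}{(1+\lambda)^j}\le CN_*,\qquad
\lambda\|\Pi_\omega^{1/2}G'\|^2\le C\lambda\sum_{j\ge0}\frac{(j+1)\theta_j}{(1+\lambda)^j}\le CN .
\]
For the last sum we used $\theta_j\le2+N/(j+1)$. Finally, $G\le2G'$ and $G=G'(I+\lambda(w_\sigma-1)G)$, where the last factor has norm at most $2$.
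\end{proof}

\subsection{Concentration of the resolvent}\label{app:conc}

The first bound of Lemma~\ref{lem:nash} gives $A_\omega\le CN_*(\bar A+\eps)$. If $\delta_*\le c$, then (MB) yields, w.h.p.,
\begin{equation}\label{eq:sparse}
-C\delta_*(\bar A+\eps)\le\hat A-\bar A\le C\delta_*(\bar A+\eps).
\end{equation}
For $d\ne2$ this implies the next lemma, by~\eqref{eq:inv}. The proof we give works in all dimensions.

\begin{lemma}\label{lem:conc}
W.h.p., $\|(\lambda+\hat A)^{-1}-(\lambda+\bar A)^{-1}\|\le C\delta/\lambda$ for all $\lambda\in[\eps,1]$.
\end{lemma}
\begin{proof}
Write $\hat G=(\lambda+\hat A)^{-1}$ and $G=(\lambda+\bar A)^{-1}$. The identity $\hat G-G=\hat G(\bar A-\hat A)G$ shows that changing $\lambda$ by a factor of at most two changes $\|\hat G-G\|$ by a factor of at most four. So it suffices to treat one dyadic $\lambda$ and take a union bound. Put $A_i=A_{\omega^i}$ and
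\begin{gather*}
Y=\lambda(\hat G-G),\qquad G_i=(\lambda+\hat A-A_i/m)^{-1},\qquad \Delta_i=\lambda(G_i-\hat G),\\
B_i=m^{-1}(A_i-\bar A)G,\qquad W_i=\lambda G_iB_i .
\end{gather*}
Then $Y=-\sum_i\lambda\hat GB_i$. The operators $G_i$ and $Y+\Delta_i$ do not depend on $\omega^i$, and $\expect B_i=0$. Let $\tr$ be the normalized trace and $q$ an odd integer. Then $\expect\tr[(Y+\Delta_i)^qW_i]=0$, and therefore
\begin{equation}\label{eq:stein}
\expect\tr Y^{q+1}=\expect\sum_i\tr\Big[Y^q\Delta_iB_i+\big((Y+\Delta_i)^q-Y^q\big)W_i\Big].
\end{equation}

Call the sample \emph{good} if all $\hat\mu_t$ are $\eta_0$-accurate and $\lambda G\hat AG\le2$. We have $0\le\lambda GA_iG\le CN$ and $\lambda G\bar AG\le1$. So, by \eqref{eq:acc} and (MB), the sample is bad with probability at most $m^C\exp(-cm/N)$. The sum in~\eqref{eq:stein} is always at most $Cm^2$ in modulus, because $Y$, $Y+\Delta_i$, $\lambda\hat G$ and $\lambda G_i$ have norm at most one, and $\|B_i\|\le Cm$.

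For a good sample, put $V_i=(A_i/m)^{1/2}$ and
\[
X_i=\sqrt\lambda\,V_i\hat G,\qquad X'_i=\sqrt\lambda\,V_iG,\qquad H_i=V_i\hat GV_i,\qquad\Theta_i=(I-H_i)^{-1}.
\]
By Lemma~\ref{lem:nash}, $\|H_i\|\le CN_*/m\le C\delta^2$, and $\|X_i\|^2,\|X_i'\|^2\le CN/m$. Moreover, $\sum_iX_i^*X_i=\lambda\hat G\hat A\hat G\le1$ and $\sum_iX_i'^*X'_i\le2$. Woodbury's formula gives
\[
\Delta_i=X_i^*\Theta_iX_i,\qquad W_i=X_i^*\Theta_iX'_i-\tfrac\lambda mG_i\bar AG,\qquad
\Delta_iB_i=X_i^*\Theta_iH_iX'_i-\tfrac1m\Delta_i\bar AG .
\]
By Cauchy--Schwarz, $\|\sum_i\Delta_iB_i\|\le C\delta^2$. Each of the families $Z_i=\Delta_i$ and $Z_i=W_i$ satisfies
\[
\|Z_i\|,\ \ \big\|\textstyle\sum_iZ_i^*Z_i\big\|,\ \ \big\|\sum_iZ_iZ_i^*\big\|\ \le\ \tau:=CN/m .
\]
For $l+1\ge2$ such families, we claim that
\begin{equation}\label{eq:trace}
\Big|\sum_i\tr\big[Y^{j_0}Z_i^{(0)}\cdots Y^{j_l}Z_i^{(l)}\big]\Big|\le\tau^l\,\tr|Y|^{j_0+\dots+j_l};
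\end{equation}
compare \cite[Proposition 5.1]{BvH}. To see this, replace the powers of $Y$ by arbitrary matrices $Y_0,\dots,Y_l$. By Cauchy--Schwarz, $\|\sum_iZ_i^{(0)}Y_1\cdots Y_lZ_i^{(l)}\|\le\tau^l\prod_{a\ge1}\|Y_a\|$. So the multilinear form has norm at most $\tau^l$ when $Y_0$ carries the trace norm and the others the operator norm. By cyclicity, the same holds for any position of the trace norm. Multilinear complex interpolation between Schatten classes gives the same bound for all exponents with $\sum_a1/p_a=1$. The choice $p_a=(j_0+\dots+j_l)/j_a$ yields~\eqref{eq:trace}; if all $j_a$ vanish, use an endpoint.

The expansion of $(Y+\Delta_i)^q$ has at most $q^l$ words with $l$ factors $\Delta_i$. Put $y=(\expect\tr Y^{q+1})^{1/(q+1)}$. Then \eqref{eq:stein}, \eqref{eq:trace} and H\"older's inequality give
\[
y^{q+1}\le C\delta^2y^q+\sum_{l=1}^q(q\tau)^ly^{q-l}+m^C\exp(-c\delta^{-2}\log m).
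\]
Take $q\asymp C_0\log m$ with a large constant $C_0$. For $\delta\le c$ we have $q\tau\le\zeta^2\le1$ with $\zeta=C\sqrt{C_0}\,\delta$, and the last term is at most $\delta^{q+1}$. If $y/\zeta$ exceeded a large constant, the right side would be smaller than $y^{q+1}$. Hence $y\le C\zeta$. Markov's inequality gives $\prob[\|Y\|>3C\zeta]\le3^{-q}\dim\cH$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i) and (ii)}

Suppose that all $\hat\mu_t$ are $C\delta$-accurate and that the conclusion of Lemma~\ref{lem:conc} holds. By \eqref{eq:skernel}, \eqref{eq:close} and Lemma~\ref{lem:cells}(a), the Dirichlet forms of $\cR$ and $R_\pi$ agree up to a factor $1+O(\delta)$, and so do their degrees. The same is true of $\mat R$ and $R_\hpi$. Within each pair, the $\lambda_k$ therefore agree up to a factor $1+O(\delta)$. By~\eqref{eq:inv}, the resolvents at $1+\lambda$ differ by $O(\delta/\lambda)$. By \eqref{eq:close} and Schur's test, $\cJ$ differs by $O(\delta)$ from $KK_\pi^*:L^2(\pi)\to L^2(\hpi)$. It thus suffices to compare $R_\pi$ with $R_\hpi$.

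Let $a_k$ and $\hat a_k$ be the increasing eigenvalues of $\bar A$ and $\hat A$, padded with ones. By~\eqref{eq:dual}, $\lambda_k(R_\pi)=a_k$ and $\lambda_k(R_\hpi)=(1+O(\delta))\hat a_k$. For $k\le\dim\cH$, Lemma~\ref{lem:conc} with $\lambda=\max(a_k,\eps)$ and Weyl's inequality give $|\hat a_k-a_k|\le C\delta(a_k+\eps)$. For larger $k$ both numbers equal one. Since $a_2\ge c\eps$ and $\lambda_1=0$ for all chains, this proves (i).

Again by~\eqref{eq:dual},
\[
(1+\lambda-R_\hpi)^{-1}KK_\pi^*-KK_\pi^*(1+\lambda-R_\pi)^{-1}=K\big[(\lambda w+\hat A)^{-1}w-(\lambda+\bar A)^{-1}\big]K_\pi^* .
\]
Since $w=1+O(\delta)$, the bracket has norm $O(\delta/\lambda)$ by Lemma~\ref{lem:conc}. This proves (ii).\qed

\subsection{Proof of Theorem~\ref{thm:main}(iii)}\label{app:Q}

In this subsection we write $\delta$ for $\delta_*$, which only weakens the earlier bounds. We work on the events used above, including~\eqref{eq:sparse}. Put $\mat L_t=\mat D_t-\mat S_t$, $\mat L=\avg_t\mat L_t$ and $\|f\|_\lambda^2=\langle f,(\mat L+\lambda)f\rangle_{\hpi}$. Then
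\[
\mat I-\mat Q=\mat L+\mat F+\mat E,\qquad \mat F=\avg_t(e_t^{-1}-1)\mat L_t,\qquad\mat E=\avg_t\xi_t\mat L_t,
\]
where $\xi_t=\mat D_t^{-1}-e_t^{-1}=O(\delta)$. We have $\|\mat L_tf\|^2\le C\langle f,\mat L_tf\rangle$. By Lemma~\ref{lem:bias}, multiplication by $e_t^{-1}-1$ maps $\varphi$ to a vector of $\mat L_t$-energy at most $C\eps^2\langle\varphi,(\mat L_t+\eps)\varphi\rangle$. Hence
\begin{equation}\label{eq:EF}
\|\mat Ef\|\le C\delta\|f\|_0,\qquad|\langle\varphi,\mat Ff\rangle|\le C\eps\|\varphi\|_\eps\|f\|_0 .
\end{equation}
These bounds alone would give an error $\delta\sqrt\lambda$. The improvement comes from cancellation in $\xi_t$.

\begin{lemma}\label{lem:drift}
W.h.p., for all dyadic $\lambda\in[\eps,1]$ and all $\varphi,u\in\R^m$, with $\mat G=(\mat L+\lambda)^{-1}$,
\[
|\langle\varphi,\mat E\mat Gu\rangle|\le C\delta\lambda^{-1/2}\|\varphi\|_{\lambda+\delta^2}\|u\| .
\]
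\end{lemma}
\begin{proof}
Fix $\lambda$ and put $G=(\lambda+\bar A)^{-1}$. A contribution to $\mat E\mat Gu$ of norm at most $C\delta(1+\delta/\sqrt\lambda)\|u\|$ satisfies the claimed bound. We call it \emph{negligible}.

\emph{Step 1: replacing $\mat Gu$.} Let $\tilde{\mat L}=\tilde e(I-R_\hpi)$. The forms $\mat L+\lambda$ and $\tilde{\mat L}+\lambda\tilde e$ agree up to a factor $1+O(\eps+\delta)$. By~\eqref{eq:sparse}, so do $\lambda w+\hat A$ and $\lambda+\bar A$. By~\eqref{eq:dual},
\[
(\tilde{\mat L}+\lambda\tilde e)^{-1}u=\frac{u/\tilde e}{1+\lambda}+K(\lambda w+\hat A)^{-1}h,\qquad h=\frac{wK_\hpi^*(u/\tilde e)}{1+\lambda},
\]
and $\|h\|\le C\|u\|$. Put $f=KGh$. Then \eqref{eq:inv} and \eqref{eq:energy} give $\|\mat Gu-f\|_0\le C(1+\delta/\sqrt\lambda)\|u\|$. By~\eqref{eq:EF}, replacing $\mat Gu$ by $f$ is negligible. For any $h\in\cH$, the function $f=KGh$ satisfies, by \eqref{eq:energy}, \eqref{eq:Pi} and Lemma~\ref{lem:nash},
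\begin{equation}\label{eq:f}
\|f\|_0^2+\cE_\pi(f)\le C\|h\|^2/\lambda,\qquad\|f\|_\infty^2\le CN\|h\|^2/\lambda .
\end{equation}

\emph{Step 2: replacing $\mat L_t$.} Put
\[
\cL_tf(\omega)=\int p_t(y,\omega_t)\big(f(\omega)-K_\pi^*f(t,y)\big)\,\gamma_t(dy),
\]
and define $\tilde{\mat L}_tf$ in the same way with $K^*_\hpi$. By \eqref{eq:close}, Cauchy--Schwarz and Lemma~\ref{lem:cells}(a), $\avg_t\|(\mat L_t-\tilde{\mat L}_t)f\|^2\le C\delta^2\|f\|_0^2$. By~\eqref{eq:sparse}, the function $K_\pi^*f-K_\hpi^*f=(w^{-1}\hat A-\bar A)Gh$ has norm at most $C\delta\|h\|/\sqrt\lambda$. Thus
\[
\avg_t\|\mat L_tf-\cL_tf\|^2_{L^2(\hpi)}\le C\delta^2\|h\|^2/\lambda,\qquad\avg_t\|\cL_tf\|^2_{L^2(\hpi)}\le C\|h\|^2/\lambda .
\]
So replacing $\mat L_tf$ by $\cL_tf$ is negligible, and so is any change of the $\xi_t$ by $O(\delta^2)$. Put
\[
\Gamma f(\omega)=\avg_t\int s_t^{\gamma_t}(\omega_t,\omega'_t)\,|f(\omega)-f(\omega')|^2\,\pi(d\omega').
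\]
Then $\avg_t(\cL_tf)^2\le C\,\Gamma f$ pointwise, and $\int\Gamma f\,d\pi=2\cE_\pi(f)$.

\emph{Step 3: replacing $\xi_t$ and $\varphi$.} We have $\mat D_t(i,i)=\int p_t(y,\omega^i_t)w_t(y)^{-1}\hat\mu_t(dy)$ and $w_t^{-1}=2-w_t+O(\delta^2)$. Hence
\[
\xi_t(i)=\frac1{m^2}\sum_{j,l}\chi_t(\omega^i_t,\omega^j_t,\omega^l_t)+O(\delta^2),\qquad
\chi_t(x,y,x')=\frac{e_t(x)-p_t(y,x)(2-p_t(y,x'))}{e_t(x)^2}.
\]
The terms in which two of $i,j,l$ coincide contribute $O(1/(mv))=O(\delta^2)$, and we drop them.

Next put $g=K_\hpi^*\varphi$ and $|g|^2=\langle g,(\bar A+\lambda+\delta^2)g\rangle$. By \eqref{eq:energy} and \eqref{eq:sparse}, $|g|\le C\|\varphi\|_{\lambda+\delta^2}$. Also $\|\varphi-Kg\|=\|(I-R_\hpi)\varphi\|\le C\|\varphi\|_0$. The vector paired with $\varphi$ has norm at most $C\delta\|h\|/\sqrt\lambda$, so we may replace $\varphi$ by $Kg$. It remains to show that, w.h.p., for all $g,h\in\cH$ and $f=KGh$,
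\begin{equation}\label{eq:U}
\Big|\frac1{m^3}\sum_{i,j,l\text{ distinct}}Kg(\omega^i)\avg_t\big[\chi_t(\omega^i_t,\omega^j_t,\omega^l_t)\,\cL_tf(\omega^i)\big]\Big|\le\frac{C\delta}{\sqrt\lambda}\,|g|\,\|h\| .
\end{equation}

\emph{Step 4: decoupling.} The sum is a $U$-statistic with values in a fixed normed space of bilinear forms. By (D), we may take $\omega^j$ and $\omega^l$ from two independent samples, with marginals $\hat\mu'_t$ and $\hat\mu''_t$. These are $C\delta$-accurate w.h.p., and we restore the terms with coinciding indices as in Step 3. The form becomes $\int Kg\,\avg_t(\xi'_t\,\cL_tf)\,d\hpi$, where $\xi'_t=\iint\chi_t(\cdot,y,x')\,\hat\mu'_t(dy)\hat\mu''_t(dx')=O(\delta)$.

Condition on the two new samples. The integrand is a bilinear form of rank one. For $\|g\|=\|h\|=1$, its first factor has square at most $CN$ and mean square at most $C$. By~\eqref{eq:f}, its second factor has square at most $CN\delta^2/\lambda$ and mean square at most $C\delta^2/\lambda$. By (MB), replacing $\hpi$ by $\pi$ costs w.h.p.\ at most $C\delta^2\lambda^{-1/2}\|g\|\|h\|$. This is admissible because $\delta\|g\|\le|g|$.

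\emph{Step 5: the linear term.} With $w''_t$ defined from $\hat\mu''_t$, we have
\[
e_t(x)^2\xi'_t(x)=-\int p_t(y,x)(2-w''_t(y))\,(\hat\mu'_t-\mu_t)(dy)+\int s_t(x,y)\,(\hat\mu''_t-\mu_t)(dy).
\]
Condition on the doubly primed sample for the first term. Each term then contributes a centered mean of $m$ independent copies of a form
\[
W(g,h)=\avg_t\int\alpha_t(\omega_t,\omega'_t)\,Kg(\omega)\,\cL_tf(\omega)\,\pi(d\omega),\qquad\omega'\sim\pi,
\]
with $|\alpha_t(x,y)|\le Cv^{-1}\one_{\|x-y\|\le2\rho}$. We use the norms $|g|$ and $\|h\|$. By Lemma~\ref{lem:nash}, $\sum_gKg(\omega)^2\le CN_*$ for any $|\cdot|$-orthonormal basis. With~\eqref{eq:f}, this gives $\|W\|\le CN_*/\sqrt\lambda$. By Cauchy--Schwarz,
\[
\expect W(g,h)^2\le C\int(Kg)^2\,\Gamma f\,d\pi .
\]
The sum over $g$ is at most $CN_*\|h\|^2/\lambda$.

For the sum over $h$, use an orthonormal eigenbasis, $\bar Ah=a_hh$. Then $f_h=Kh/(a_h+\lambda)$ satisfies $(I-R_\pi)f_h=a_hf_h$. Test this equation with $\psi^2f_h$, where $\psi=Kg$. With primes denoting values at a second point,
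\[
\psi^2f-\psi'^2f'=\tfrac12(\psi^2+\psi'^2)(f-f')+\tfrac12(f+f')(\psi+\psi')(\psi-\psi').
\]
Cauchy--Schwarz now gives the Caccioppoli inequality
\[
\int\psi^2\,\Gamma f_h\,d\pi\le4a_h\int\tilde e\,\psi^2f_h^2\,d\pi+4\int f_h^2\,\Gamma\psi\,d\pi .
\]
By Lemma~\ref{lem:nash}, $\sum_h(a_h+\lambda)f_h^2\le CN_*$ pointwise. Hence the sum over $h$ is at most $CN_*(\|g\|^2+\cE_\pi(Kg)/\lambda)\le CN_*|g|^2/\lambda$. Now (MB) gives~\eqref{eq:U}.
\end{proof}

We can now locate the spectrum. Let $\vartheta\in[0,1]$, and let $f$ be a complex unit eigenvector of $\mat L+\vartheta(\mat F+\mat E+\mat E_0)$ with eigenvalue $z$. Then $|z|\le2$. We absorb $\vartheta$ into the three matrices, which preserves their bounds. Let $C_1$ and then $C_2$ be large constants. Let $\lambda\le1$ be the smallest dyadic number with $\lambda\ge\max(|z|/2,\eps,C_2\delta^4)$, and put
\[
\lambda'=\lambda+C_1\delta^2,\qquad\mat G'=(\mat L+\lambda')^{-1},\qquad x=\|\mat G'^{1/2}\mat Ef\| .
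\]
Since $\mat G=\mat G'+C_1\delta^2\mat G\mat G'$, the eigenvalue equation reads
\[
f=\mat Gu-\mat G\mat Ff-\mat G'\mat Ef,\qquad u=(z+\lambda)f-\mat E_0f-C_1\delta^2\mat G'\mat Ef,
\]
and $\|u\|\le4\lambda+\sqrt{C_1}\,\delta x$. First take the norm $\|\cdot\|_\lambda$ of this equation. Then apply $\mat G'^{1/2}\mat E$ to it. By \eqref{eq:EF} and Lemma~\ref{lem:drift}, we obtain
\[
\|f\|_\lambda\le C\big(\lambda^{-1/2}\|u\|+x\big),\qquad
x\le C\delta\lambda^{-1/2}\|u\|+CC_1^{-1/2}\big(\eps\|f\|_\lambda+x\big).
\]
We have $\delta^2/\sqrt\lambda\le C_2^{-1/2}$ and $\eps\le\lambda$, so all terms with $x$ on the right of the second inequality can be absorbed. This gives $x\le C(\eps+\delta)\sqrt\lambda$ and $\|f\|_\lambda\le C\sqrt\lambda$. Since $\|\mat G\mat Ef\|\le\sqrt{\lambda'}\,x/\lambda$, we conclude that
\begin{equation}\label{eq:quasi}
\|(\mat L-z)\mat Gf\|=\|\mat G(\mat F+\mat E+\mat E_0)f\|\le\epsilon_\lambda:=C\big(\eps+\delta+\delta^2/\sqrt\lambda\big),
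\end{equation}
with $C$ independent of $C_2$.

So $f$ is an approximate eigenvector of the symmetric matrix $\mat L$, and some eigenvalue $a$ of $\mat L$ satisfies $|a-z|\le\epsilon_\lambda(a+\lambda)$. As $\epsilon_\lambda$ is small, this forces $\lambda\asymp a+\eps+\delta^4$. By part (i), Lemma~\ref{lem:bias} and $\avg_t\mat D_t=1+O(\eps+\delta)$, the $k$-th eigenvalue of $\mat L$ is within $C(\eps+\delta)\lambda_k^+$ of $\lambda_k(\cQ)$. Hence $z$ lies in one of the stated discs, for every $\vartheta$. At $\vartheta=0$ the $k$-th eigenvalue lies in the $k$-th disc, and the count follows by continuity in $\vartheta$.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\emph{Two maps that differ on a small set.} Using a maximal $\rho/4$-separated set, partition the state space into sets $\mathbb S_i$ of diameter at most $\rho/2$ and mass at least $cv$. For $\chi\in(0,1]$, choose disjoint subsets $\mathbb S_{ij}\subset\mathbb S_i$ of mass $\chi\mu(\mathbb S_i)\mu(\mathbb S_j)$. Since $\mu$ has no atoms, there is a $\mu$-preserving involution $\Psi$ that exchanges $\mathbb S_{ij}$ and $\mathbb S_{ji}$ and fixes all other points.

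Consider the dynamics $\Psi$, and let $E_tf$ be the conditional expectation of $f$ given the set $\mathbb S_i$ that contains $\omega_t$, for $t=0,1$. By~\eqref{eq:skernel}, $\cE(f)\ge c\sum_t\|f-E_tf\|^2$. The joint law of the two sets dominates $\chi$ times the product law, so $\|E_0f-E_1f\|^2\ge\chi\Var E_0f$. Together these give $\lambda_2(\Psi)\ge c\chi$.

Let $C_0$ be a large constant. Let $\Psi_0$ be the identity on a $\Psi$-invariant set $\mathbb W$ and equal to $\Psi$ elsewhere, with the following choices.
\begin{itemize}
\item If $d=1$, take $\chi=C_0\eps$ and $\mathbb W=\bigcup\mathbb S_{ij}$. Then $\Psi_0$ is the identity, and a Lipschitz test function gives $\lambda_2(\Psi_0)\le C\eps$.
\item If $d\ge2$, take $\chi=1$ and $\mathbb W=\mathbb B\cup\Psi\mathbb B$, where $\mathbb B$ is the ball of radius $C_0\rho$ about a point $x_0$. The function $(C_0\rho-\|x-x_0\|)_+$ is $\Psi_0$-invariant, and testing with it gives $\lambda_2(\Psi_0)\le C/C_0^2$.
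\end{itemize}
In both cases, once $C_0$ is fixed, $\lambda_2(\Psi)\ge2\lambda_2(\Psi_0)>0$ and $\mu(\mathbb W)\le C/N$.

\emph{Two close random dynamics.} For $\vartheta\in[0,\pi/2]$, let $P_\vartheta$ be the dynamics that applies $\Psi$ with probability $\sin^2\vartheta$, and $\Psi_0$ otherwise. Both of its marginals are $\mu$. Put $\theta=c\sqrt{uN/m}\le1$, and divide $[0,\pi/2]$ into $\lceil\pi/(2\theta)\rceil$ equal intervals. For one of them, $[\vartheta,\vartheta']$ say, $\log\lambda_2$ differs by at least $\theta/4$ between the endpoints.

The Hellinger affinity of $P_\vartheta$ and $P_{\vartheta'}$ is at least $1-\mu(\mathbb W)(1-\cos\theta)\ge\exp(-\mu(\mathbb W)\theta^2)$. By Le Cam's inequality~\cite[Section 2.4]{Ts}, the two error probabilities of any test based on $m$ trajectories sum to at least $\frac12\exp(-2m\mu(\mathbb W)\theta^2)\ge\frac12\exp(-u)$. No number is within relative error $\theta/10$ of both values of $\lambda_2$. So under one of the two laws, say $P_\vartheta$, the estimator has relative error at least $\theta/10$ with probability at least $\frac14\exp(-u)$.

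\emph{A deterministic map.} Partition $\mathbb W$ into finitely many $\Psi$-invariant pieces of mass at most $\beta$. Independently on each piece, let $\Phi$ equal $\Psi$ with probability $\sin^2\vartheta$, and the identity otherwise. Off $\mathbb W$, let $\Phi=\Psi$. Every outcome is a $\mu$-preserving involution.

Unless two initial points fall into the same piece, $m'$ trajectories of this random map have the same law as $m'$ trajectories of $P_\vartheta$. For each $m'$, the total variation distance between the two laws therefore tends to zero with $\beta$. Applying the uniform bound of Theorem~\ref{thm:main}(i) to both models, with $m'$ large, shows that $\lambda_2(\Phi)\to\lambda_2(P_\vartheta)$ in probability as $\beta\to0$. For small $\beta$, the estimator thus has relative error at least $\theta/20$ with probability at least $\frac15\exp(-u)$, on average over $\Phi$. Some outcome $\Phi$ attains this average.\qed

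\subsection{Proofs of Lemma~\ref{lem:bias} and Corollary~\ref{cor:dyn}}\label{app:bias}

Write $\M$ near $x$ as a graph over its tangent plane. In these coordinates, the ball of radius $u$ about $x$ is star-shaped, with radius $u+a(\theta)u^3+O(u^4)$ in direction $\theta$. Since $k_\eps(x,\cdot)$ is a mixture of indicators of such balls, Taylor's formula gives the standard expansion~\cite{CL}
\begin{equation}\label{eq:taylor}
\int_\M k_\eps(x,y)f(y)\,dy=z_0v\big(f(x)+\eps\mathcal Wf(x)+O(\eps^{3/2}\|f\|_{C^3})\big).
\end{equation}
Here $z_0>0$ is a constant, and $\mathcal W$ is $\frac{m_2}2\Delta$ plus a smooth potential. Hence $Z$, $z_t$ and $q_{t,\eps}$ equal $z_0v$, $z_0vq_t$ and $q_t$, up to factors $1+O(\eps)$. So $s_t=(1+O(\eps))\kappa_t$ pointwise, and the min-max principle gives the first claim of Lemma~\ref{lem:bias}. The function $\mathcal Wq_t/q_t$ is Lipschitz, so~\eqref{eq:taylor} also gives $e_t=1+\eps(\mathcal W1-\mathcal Wq_t/q_t)+O(\eps^{3/2})$. This proves the other two claims.

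For the corollary, \eqref{eq:taylor} yields $\eps^{-1}(I-\cR)f\to-m_2\Delta^{\rm dyn}f$ uniformly for smooth $f$, as in~\cite{BK}. The min-max principle then gives $\limsup\eps^{-1}\lambda_k(\cR)\le m_2\lambda_k^{\rm dyn}$.

Consequently the first $k$ normalized eigenfunctions of $\cR$ have energy $O(\eps)$. By~\eqref{eq:block} at time $t_0$ with $\ell=2^{-j}M$, they lie within $O(2^{-j})$ of a fixed finite-dimensional space. So they converge in $L^2(\mu_{t_0})$ along a subsequence of any sequence $\eps\to0$. The limits are orthonormal. Testing against smooth functions shows that they are eigenfunctions of $-m_2\Delta^{\rm dyn}$, whose eigenvalues are the limits of the $\eps^{-1}\lambda_j(\cR)$. This gives the matching lower bound.

Theorem~\ref{thm:main} with $b=2$ and the Borel--Cantelli lemma transfer the limit to $\mat R$. They also transfer it to $\mat Q$, because the radii in (iii) are $o(\lambda_k(\cQ)+\eps)$ uniformly in $k$ when $\delta_*^2/\sqrt\eps\to0$.\qed

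\end{document}
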